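# Subgroup membership in depth O(log log n) and a sharper dichotomy for inverse semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that subgroup membership in an arbitrary finite group, given by its multiplication table, has uniform polynomial-size circuits of depth $O(\log\log n)$. This was previously known for solvable groups. We use it to sharpen the Cayley table dichotomy of Fleischer, Stober, Thumm and Weiß: for every variety of finite inverse semigroups, membership and conjugacy either have such circuits or are logspace-complete. We also answer a question of Fleischer for all pseudovarieties of finite semigroups.

## 1. Introduction

In the *Cayley table model*, the input is the multiplication table of a semigroup $S$ with $n$ elements and a subset $\Sigma\subseteq S$. For a class $\mathbf V$, the problem $\mathrm{MEMB}(\mathbf V)$ asks whether a given $t\in S$ lies in $U=\langle\Sigma\rangle$, under the promise $U\in\mathbf V$.

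When $S$ is an inverse semigroup, $U$ is the inverse subsemigroup generated by $\Sigma$. The problem $\mathrm{CONJ}(\mathbf V)$ then asks, for given $s,t\in S$, whether $u^{-1}su=t$ and $s=utu^{-1}$ for some $u\in U\cup\{1\}$.

The class $\mathsf{FOLL}$ consists of the problems with uniform circuits of unbounded fan-in, polynomial size and depth $O(\log\log n)$.

### Previous results

Let $\mathbf{Cl}$ be the variety of finite Clifford semigroups. Fleischer, Stober, Thumm and Weiß [FSTW, Theorem A] proved the following for every variety $\mathbf V$ of finite inverse semigroups.

* If $\mathbf V\subseteq\mathbf{Cl}$, both problems are in $\mathsf L\cap\mathsf{NPOLYLOGTIME}$.
* Otherwise both are $\mathsf L$-complete under $\mathsf{AC}^0$ reductions.

In the first case this gives circuits of polynomial size and depth $O(\log n)$, or of quasipolynomial size and constant depth. For groups, the results of Collins, Grochow, Levet and Weiß [CGLW] give constant depth and size $2^{O(\log^2n)}$.

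Membership has been placed in $\mathsf{FOLL}$ for the following classes:

* solvable groups of bounded derived length, by Barrington, Kadau, Lange and McKenzie in 2001 [BKLM];
* nilpotent groups [CGLW];
* all solvable groups, by Stober, Thumm and Weiß in 2026 [STW].

Fleischer [F] asked whether membership is in $\mathsf{FOLL}$ for all classes of semigroups that admit straight-line programs of polylogarithmic length. By [STW], a pseudovariety admits such programs exactly when it contains none of the following three pseudovarieties:

$$\mathbf{LRB}:\ x^2=x,\ xyx=xy;\qquad \mathbf{RRB}:\ x^2=x,\ xyx=yx;\qquad \mathbf T:\ x^2=xyx=0.$$

The same paper answers Fleischer's question for the pseudovarieties that contain no nonsolvable group. It leaves the general case open.

Eberhard, Maini, Sabatini and Tracey [EMST] bound the diameter of a finite group in terms of the exponents of its abelian sections and the diameters of its composition factors. A polylogarithmic bound on the latter diameters is Babai's conjecture, which we do not assume.

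### New results

**Theorem 1.** Given the multiplication table of any group of order $n$ and a subset $\Sigma$, the subgroup $\langle\Sigma\rangle$ can be computed

* (a) in $\mathsf{FOLL}$;
* (b) by constant-depth circuits of size $2^{O((\log n)^{1+\varepsilon})}$, for every fixed $\varepsilon>0$.

**Theorem 2.** Let $\mathbf V$ be a variety of finite inverse semigroups. If $\mathbf V\subseteq\mathbf{Cl}$, then $\mathrm{MEMB}(\mathbf V)$ and $\mathrm{CONJ}(\mathbf V)$ satisfy the bounds (a) and (b). Consequently, each problem is in $\mathsf{FOLL}$ if and only if $\mathbf V\subseteq\mathbf{Cl}$.

The dichotomy of [FSTW] is therefore an almost exponential gap in the depth of polynomial-size circuits. Either depth $O(\log\log n)$ suffices, or depth $o(\log n/\log\log n)$ is impossible.

**Theorem 3.** Let $\mathbf V$ be a pseudovariety of finite semigroups containing none of $\mathbf{LRB},\mathbf{RRB},\mathbf T$. Then $\mathrm{MEMB}(\mathbf V)$ satisfies the bounds (a) and (b).

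This answers Fleischer's question for all pseudovarieties.

The proofs rest on a theorem about finite groups. For a nonempty subset $A$ of a finite group, put
$$\Gamma(A)=\bigcup_{x_1,\dots,x_6\in A}\langle x_1,\dots,x_6\rangle .$$

**Theorem 4.** There is an absolute constant $C$ with the following property. Every finite group $G$ with $|G|\ge4$ contains elements $a,b$ such that
$$\Gamma^t(\Sigma\cup\{a,b\})=G$$
for every generating set $\Sigma$ of $G$ and every integer $t\ge C\log\log|G|$.

Two further ideas turn this into an algorithm. First, property (T) of $\mathrm{Aut}(F_7)$ lets us tabulate all six-generated subgroups in $\mathsf{FOLL}$. Each application of $\Gamma$ then has constant depth.

Second, we never construct $a,b$ from $\Sigma$. We try every pair in the ambient group and intersect those outcomes that are subgroups. A wrong pair can only give an overgroup of $\langle\Sigma\rangle$, and the right pair gives $\langle\Sigma\rangle$ itself. This is how Babai's conjecture is avoided.

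We do not settle whether group membership is in $\mathsf{AC}^0$, and we do not address the partial bijection model of [FSTW].

## 2. Conventions and cited results

Logarithms are to base 2, and $x^g=g^{-1}xg$. The operator $\Gamma$ is monotone and satisfies $A\subseteq\Gamma(A)$. For $j\ge1$, the set $\Gamma^j(A)$ contains all products of at most $2^j$ elements of $A$.

A finite group is *semisimple* if it is a direct product of nonabelian simple groups; the trivial group is allowed. We use two standard facts.

* The normal subgroups of a semisimple group are the products of some of its simple factors.
* A subgroup of a semisimple group is semisimple if its projection to each simple factor is trivial or surjective.

For a finite group $N$, let $M(N)$ be the smallest normal subgroup with semisimple quotient. It is characteristic in $N$.

We use the following published results.

**(R1)** If $T$ is a finite nonabelian simple group and $\mathrm{Inn}(T)\le H\le\mathrm{Aut}(T)$, then $d(H)=\max\{2,d(H/\mathrm{Inn}(T))\}$, where $d$ is the minimal number of generators [DL]. By Gaschütz's lemma [Ga], every generating pair of a quotient of a finite two-generated group lifts to a generating pair. Hence *any two cosets of $\mathrm{Inn}(T)$ in $\mathrm{Aut}(T)$, possibly equal, have representatives that generate a group containing $\mathrm{Inn}(T)$.*

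**(R2)** The outer automorphism group of a finite simple group is solvable (the Schreier conjecture).

**(R3)** A nontrivial finite solvable group $H$ has derived length less than $3\log\log|H|+9$ [Gl].

**(R4)** A primitive permutation group of degree $m$ that does not contain the alternating group has order less than $50m^{\sqrt m}$ [M].

**(R5)** The group $\mathrm{Aut}(F_k)$ has Kazhdan's property (T) for $k\ge6$ [KKN]. That is, for each finite generating set $\mathcal N$ there is $\kappa>0$ such that
$$\max_{\tau\in\mathcal N}\|\tau v-v\|\ge\kappa\|v\|$$
for every vector $v$ in every unitary representation without nonzero invariant vectors.

Results (R1), (R2) and (R4) rely on the classification of finite simple groups. The published proof of (R5) is computer-assisted.

## 3. Ample subgroups

Call a subgroup $L$ of a finite group $G$ *ample* if the following holds. Whenever $K\trianglelefteq N\trianglelefteq G$ and $N/K$ is nonabelian simple, the automorphisms of $N/K$ induced by the normalizer $N_L(K)$ include all inner automorphisms.

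The next lemma supplies the elements $a,b$ of Theorem 4. Its lifting argument is in the spirit of Lucchini and Menegazzo [LM].

**Lemma 5.** Every finite group $G$ has an ample subgroup generated by two elements.

*Proof.* We use induction on $|G|$, the trivial group being clear. Let $A$ be a minimal normal subgroup. Choose $a_0,b_0\in G$ whose images generate an ample subgroup of $G/A$. We shall take $L=\langle a,b\rangle$ with $a=ua_0$ and $b=vb_0$ for suitable $u,v\in A$. If $A$ is abelian, take $u=v=1$.

Suppose that $A=T_1\times\dots\times T_m$ is nonabelian. We choose $u=(u_i)$ and $v=(v_i)$ so that
$$N_L(T_j)\text{ induces all inner automorphisms of }T_j,\quad\text{for every }j. \tag{1}$$

The elements $a_0,b_0$ permute the simple factors. Form the multigraph on $\{1,\dots,m\}$ with edges $i\to i^{a_0}$ and $i\to i^{b_0}$. Each edge carries an isomorphism between two factors, given by conjugation by $a$ or $b$. These isomorphisms are $x\mapsto x^{u_ia_0}$ and $x\mapsto x^{v_ib_0}$ on $T_i$. Thus each coordinate $u_i$ or $v_i$ affects exactly one edge, and changes its isomorphism by an arbitrary inner automorphism.

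In each connected component, choose a vertex $j$ and a spanning tree. A component with $q$ vertices has $2q$ edges, so there are two distinct edges $e_1,e_2$ outside the tree. Fix the coordinates of all other edges of the component arbitrarily.

For $k=1,2$, take a closed walk at $j$ that uses $e_k$ once and otherwise only tree edges, traversed in either direction. It spells an element of $N_L(T_j)$, which induces some $\alpha_k\in\mathrm{Aut}(T_j)$. As the coordinates of $e_1,e_2$ vary, $\alpha_1,\alpha_2$ range independently over full cosets of $\mathrm{Inn}(T_j)$. By (R1), we can arrange (1) at $j$.

Conjugation by $L$ then gives (1) throughout the component. Different components involve disjoint coordinates, so (1) holds for all $j$.

It remains to check that $L$ is ample. Let $K\trianglelefteq N\trianglelefteq G$ with $N/K$ nonabelian simple.

*Case 1: $N\cap A\le K$.* Then $N\cap KA=K$. Every element of $L$ normalizing $KA$ therefore normalizes $K$, and it respects the natural isomorphism $N/K\cong NA/KA$. The claim follows from ampleness in $G/A$.

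*Case 2: $N\cap A\not\le K$.* Minimality of $A$ gives $A\le N$, and then $N=KA$. Since $A/(A\cap K)\cong N/K$, the group $A$ is nonabelian, and $A\cap K$ is the product of all its factors except one, say $T_j$.

The subgroup $T_j=C_A(A\cap K)$ is normal in $N$. Hence $N=K\times T_j$ and $K=C_N(T_j)$. So $N_L(T_j)$ normalizes $K$, and the claim follows from (1). ∎

## 4. A short normal series

For a finite group $G$, put $\sigma(G)=M(G')$, where $G'$ is the derived subgroup. This is a characteristic subgroup, and it is proper when $G\ne1$. Let $h(G)$ be the least $h$ with $\sigma^h(G)=1$. If $G$ is solvable, then $h(G)$ is its derived length.

**Lemma 6.** $h(G)=O(\log\log|G|)$ for $|G|\ge4$.

*Proof.* Quotients and normal subgroups of semisimple groups are semisimple. It follows that $\sigma$ commutes with surjective homomorphisms, and that
$$N\trianglelefteq G\quad\Longrightarrow\quad\sigma(N)\trianglelefteq\sigma(G). \tag{2}$$
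Consequently $h(G)\le h(N)+h(G/N)$. Also, the value of $h$ on a subdirect product is at most its maximum on the factors.

Suppose $|G|\le2^\ell$ with $\ell\ge1$. Let $R$ be the solvable radical, and let $B/R=T_1\times\dots\times T_r$ be the socle of $G/R$. Then $r\le\ell$. Let $P$ be the kernel of the action of $G$ on these $r$ factors.

The group $P/B$ embeds in $\prod_i\mathrm{Out}(T_i)$, so it is solvable by (R2). Applying (R3) to $R$ and $P/B$, and using $h(B/R)\le1$, we get
$$h(G)\le6\log\ell+19+h(G/P). \tag{3}$$
Here $G/P$ is a permutation group of degree at most $\ell$.

It therefore suffices to prove $h(H)\le c\log m$ for all $H\le\mathrm{Sym}(m)$ and $m\ge1$, with an absolute constant $c$. By (R4), choose $m_0\ge5$ such that primitive groups of degree $m\ge m_0$ not containing the alternating group have order at most $2^{m^{2/3}}$. Put $c=\max\{69,\log(m_0!)\}$. We use induction on $m$, the case $m=1$ being trivial.

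* If $2\le m<m_0$, then $h(H)\le\log|H|\le c$.
* If $H$ is intransitive, it is a subdirect product of groups of smaller degree.
* If $H$ is transitive with blocks of size $k$, where $1<k<m$, then the kernel of the action on blocks is a subdirect product of groups of degree $k$. Thus $h(H)\le c\log k+c\log(m/k)=c\log m$.
* If $m\ge5$ and $H$ contains the alternating group, then $h(H)=1$.
* In the remaining case, (3) with $\ell=m^{2/3}$ and the induction hypothesis give $h(H)\le4\log m+19+\tfrac23c\log m\le c\log m$. ∎

## 5. Passing through a semisimple layer

Generators of a normal subgroup $N$ give normal generators of $N'$ in one step, by taking commutators. We need an analogue for $M(N)$. We use only the relations of $N/M(N)$ that involve at most four generators together with $a,b$, and show that these determine $M(N)$ up to a central section.

**Proposition 7.** Let $G$ be a finite group with $|G|\ge4$, put $\lambda=\lceil\log\log|G|\rceil$, and let $L=\langle a,b\rangle$ be ample in $G$. Let $N\trianglelefteq G$ be generated by a nonempty set $X$, and put $A=X\cup\{a,b\}$. Let $D$ be the normal closure in $G$ of $M(N)\cap\Gamma(A)$.

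Then $D\le M(N)$, and every coset of $D$ in $N$ meets $\Gamma^{2\lambda+2}(A)$.

*Proof.* Write $M=M(N)$. Since $M\trianglelefteq G$, we have $D\le M$. If $M=N$, then $X\subseteq D$, so $D=N$ and we are done.

Otherwise write $N/M=T_1\times\dots\times T_r$, where $1\le r\le2^\lambda$. Let $\pi_i\colon N\to T_i$ be the projections and $K_i$ their kernels. The $K_i$ are exactly the normal subgroups of $N$ with nonabelian simple quotient. In particular, $G$ permutes them. The *support* of an element or subgroup is the set of indices $i$ for which its image under $\pi_i$ is nontrivial.

For $y_1,\dots,y_k\in X$, put
$$H(y_1,\dots,y_k)=\langle y_1^l,\dots,y_k^l: l\in L\rangle\le N .$$
If $k\le4$, this subgroup is contained in $\Gamma(A)$. Its image under $\pi_i$ is invariant under $N_L(K_i)$, hence normal in $T_i$ by ampleness. Therefore
$$\pi_i\bigl(H(y_1,\dots,y_k)\bigr)\text{ is }1\text{ or }T_i. \tag{4}$$

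For each $i$, choose $x_i\in X$ with $\pi_i(x_i)\ne1$. Then $\pi_i(H(x_i))=T_i$. For $y\in X$, define
$$C_{i,y}=H(x_i,y)\cap K_i .$$

**Step 1: $K_i$ is the normal closure in $N$ of the subgroups $C_{i,y}$, $y\in X$.**

Let $J\le K_i$ be this normal closure. Since $H(x_i)$ maps onto $T_i$, we have $H(x_i,y)=H(x_i)C_{i,y}$. Thus the subgroup $H(x_i)J$ contains $X$ and equals $N$. It follows that
$$K_i=(H(x_i)\cap K_i)J=C_{i,x_i}J=J.$$

**Step 2: $N/D$ is perfect, and $M/D$ is central in $N/D$.**

Bars denote images modulo $D$. The maps $\pi_i$ factor through $\bar N$. For $k\le4$, the definition of $D$ gives
$$\bar H(y_1,\dots,y_k)\cap\bar M=1. \tag{5}$$
So $\bar H(y_1,\dots,y_k)$ embeds in $N/M$, and by (4) it is semisimple. In particular, $\bar N$ is generated by perfect subgroups and is perfect.

Fix $i$ and $y\in X$. Let $E$ be the set of indices $k$ such that $\pi_k$ and $\pi_i$ have the same kernel on $\bar H(x_i,y)$. Then $i\in E$, and the support of $\bar C_{i,y}$ is disjoint from $E$.

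Let $z\in X$, and let $F$ be a simple factor of $\bar H(x_i,y,z)$. Suppose that $k$ lies in the support of $F$. By (4), the kernel of $\pi_k$ on $\bar H(x_i,y,z)$ has simple quotient, so it is the product of all simple factors other than $F$. This kernel does not depend on $k$, and neither does its intersection with $\bar H(x_i,y)$. Hence the support of $F$ is contained in $E$ or disjoint from $E$.

We conclude that
$$\bar H(x_i,y,z)=P_z\times Q_z,$$
where $P_z$ consists of the elements supported inside $E$, and $Q_z$ of those supported outside $E$. For all $z,w\in X$, equation (5) gives
$$[P_z,Q_w]\le\bar M\cap\bar H(x_i,y,z,w)=1 .$$

So the groups $P(y)=\langle P_z:z\in X\rangle$ and $Q(y)=\langle Q_z:z\in X\rangle$ commute elementwise. They generate $\bar N$, so both are normal in $\bar N$. Moreover, $\bar C_{i,y}\le Q(y)$. Since $\pi_i(Q(y))=1$, we have $\pi_i(P(y))=T_i$.

Keep $i$ fixed and let $y$ vary. If two normal subgroups map onto the perfect group $T_i$, then so does their intersection, because it contains their commutator subgroup. Hence $Z_i=\bigcap_{y\in X}P(y)$ maps onto $T_i$.

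The group $Z_i$ centralizes every $Q(y)$. By Step 1, the product of the normal subgroups $Q(y)$ contains $\bar K_i$, and hence $\bar M$. So $Z_i$ centralizes $\bar M$.

Thus the normal subgroup $C_{\bar N}(\bar M)$ is contained in none of the $\bar K_i$. Since $\bar N$ is perfect, the $\bar K_i$ are all its maximal normal subgroups. Therefore $C_{\bar N}(\bar M)=\bar N$.

**Step 3: for every $j$, some $g_j\in N\cap\Gamma^{\lambda+1}(A)$ has support $\{j\}$.**

We use the familiar device of isolating a simple factor by a balanced commutator; compare [BLS]. We prove the following by induction on $s\ge0$. If $j\notin I\subseteq\{1,\dots,r\}$ and $|I|\le2^s$, then some element of $N\cap\Gamma^{s+1}(A)$ has support containing $j$ and disjoint from $I$.

For $I=\varnothing$, take $x_j$. For $I=\{i\}$, we have $\pi_j(K_i)=T_j$. By Step 1, some $C_{i,y}\subseteq\Gamma(A)$ has nontrivial image under $\pi_j$, and so contains a suitable element.

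For the induction step, split $I$ into two sets of size at most $2^{s-1}$. Let $g,g'\in N\cap\Gamma^s(A)$ be corresponding elements. The conjugates of $\pi_j(g')$ generate $T_j$, which has trivial centre. Since $\pi_j(H(x_j))=T_j$, there is $f\in H(x_j)$ with $\pi_j([g,(g')^f])\ne1$. The support of this commutator avoids $I$, and
$$[g,(g')^f]\in\langle g,g',x_j,a,b\rangle\subseteq\Gamma^{s+1}(A).$$
Taking $s=\lambda$ and $I=\{1,\dots,r\}\setminus\{j\}$ proves Step 3.

**Step 4: covering $N/D$.**

Put
$$R_j=\langle g_j^l:l\in N_L(K_j)\rangle\subseteq N\cap\Gamma^{\lambda+2}(A).$$
The group $N_L(K_j)$ permutes the kernels other than $K_j$, so $R_j$ has support $\{j\}$. By ampleness, the image of $R_j$ in $N/M$ is the whole factor $T_j$. Hence $R_jM\trianglelefteq N$.

Since $\bar M$ is central, $\bar R_j'=(\bar R_j\bar M)'$. This group is normal in $\bar N$ and still maps onto the factor $T_j$. So $W=\bar R_1'\cdots\bar R_r'$ is a normal subgroup with $W\bar M=\bar N$. The quotient $\bar N/W$ is both abelian and perfect, hence trivial.

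Therefore $N=R_1\cdots R_rD$. Finally, $R_1\cdots R_r\subseteq\Gamma^{2\lambda+2}(A)$ because $r\le2^\lambda$. ∎

## 6. Proof of Theorem 4

By Lemma 5, choose $a,b$ generating an ample subgroup. Put
$$A_t=\Gamma^t(\Sigma\cup\{a,b\}),\qquad\lambda=\lceil\log\log|G|\rceil,\qquad h=h(G).$$
Normal closures and abelian layers are handled as for solvable groups; see [EMST, §3], where the following chain argument is traced to Milnor.

**Claim.** If $t\ge\lambda$ and $Y\subseteq A_t$, then the normal closure of $Y$ in $G$ is generated by elements of $A_{t+1}$.

Let $J_k$ be generated by the conjugates of elements of $Y$ by products of at most $k$ elements of $\Sigma$, including the empty product. The $J_k$ form an ascending chain, so $J_k=J_{k+1}$ for some $k\le\log|G|\le2^\lambda$. This $J_k$ is normalized by $\Sigma$, and is therefore the normal closure of $Y$. The conjugating elements lie in $A_\lambda$, which proves the claim.

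We now construct normal subgroups $G=N_0\ge N_1\ge\cdots$ of $G$ such that $N_i$ is generated by $X_i=N_i\cap A_{\lambda+2i}$.

* For even $i$, let $N_{i+1}=N_i'$. This is the normal closure in $G$ of the commutators of elements of $X_i$.
* For odd $i$, let $N_{i+1}$ be the subgroup $D$ of Proposition 7 for $N=N_i$ and $X=X_i$.

In both cases, $N_{i+1}$ is the normal closure of a subset of $A_{\lambda+2i+1}$. By the claim, it is generated by $X_{i+1}$.

We have $N_{2i+2}\le M(N_{2i}')=\sigma(N_{2i})$. By (2) and induction, $N_{2i}\le\sigma^i(G)$. Hence $N_{2h}=1$.

Every coset of $N_{i+1}$ in $N_i$ meets $\Gamma^{2\lambda+2}(A_{\lambda+2i})$. For odd $i$, this is Proposition 7. For even $i$, the abelian group $N_i/N_{i+1}$ is generated by the images of at most $\log|G|$ elements of $X_i$. Each coset thus contains a product of at most $2^\lambda$ powers of elements of $X_i$, and such a product lies in $\Gamma^{\lambda+1}(X_i)$.

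For $i<2h$, all these coset representatives lie in $A_{3\lambda+4h}$. Every element of $G$ is a product of $2h$ of them. Since $2h\le2^h$, we obtain
$$G=A_{3\lambda+5h}.$$
Lemma 6 completes the proof. ∎

The order of magnitude in Theorem 4 is optimal. In $(\mathbb Z/2)^d$ one has $|\Gamma(A)|\le64|A|^6$. Starting from a basis and any two further elements, $\Omega(\log d)$ rounds are needed.

## 7. The circuits

### Boundedly many generators

A *Nielsen move* on a tuple of group elements swaps two entries, inverts one entry, or replaces $x_i$ by $x_ix_j^{\pm1}$ with $j\ne i$. It preserves the subgroup generated by the tuple. The next lemma is the expansion argument of Lubotzky and Pak [LP], combined with (R5).

**Lemma 8.** For each $k\ge5$ there is a constant $c_k$ with the following property. If $H=\langle g_1,\dots,g_k\rangle$ is finite and $t\in H$, then at most $c_k\log|H|$ Nielsen moves transform $(g_1,\dots,g_k,1)$ into $(g_1,\dots,g_k,t)$.

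*Proof.* The moves are induced by a finite symmetric generating set of $\mathrm{Aut}(F_{k+1})$, acting on $\mathrm{Hom}(F_{k+1},H)=H^{k+1}$. The two tuples lie in the same orbit $\mathcal O$, because $t$ is a word in the $g_i$.

Let $B\subseteq\mathcal O$ with $0<|B|\le|\mathcal O|/2$. The vector $v=\mathbf 1_B-|B|/|\mathcal O|$ is orthogonal to the constants, which are the only invariant vectors in $\ell^2(\mathcal O)$. Also $\|v\|^2\ge|B|/2$. By (R5), some move $\tau$ satisfies
$$2\,|\tau B\setminus B|=\|\tau v-v\|^2\ge\kappa^2|B|/2 .$$
So balls in $\mathcal O$ grow by a factor of at least $1+\kappa^2/4$ per step until they contain more than half of $\mathcal O$. Any two such balls meet. The diameter of $\mathcal O$ is therefore $O_k(\log|\mathcal O|)=O_k(\log|H|)$. ∎

### A class of computations

View the input as a relational structure on $n$ elements. A *short iteration* starts from a relation $F_0$ of fixed arity and performs $O(\log\log n)$ rounds of a fixed rule
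$$F_{s+1}(\mathbf u)\iff\exists\mathbf v_1\cdots\exists\mathbf v_c\ \Bigl(\varphi(\mathbf u,\mathbf v_1,\dots,\mathbf v_c)\wedge\bigwedge_{i=1}^cF_s(\mathbf v_i)\Bigr).$$
Here $c\ge2$ is constant, and $F_0$ and $\varphi$ are first-order definable from previously computed relations.

Call a relation *fast* if it is obtained from the input by a fixed finite sequence of first-order definitions and short iterations. By increasing arities, a fast computation can be run simultaneously for all values of a fixed number of parameters. Repeated squaring shows that reachability within $2^{O(\log\log n)}$ steps, in a definable graph on tuples of fixed length, is fast.

**Lemma 9.** Fast relations satisfy the bounds (a) and (b).

*Proof.* A first-order definition, and in particular one round of an iteration, is computed by a uniform polynomial-size circuit of constant depth. Stacking $O(\log\log n)$ copies of such circuits gives (a).

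For (b), replace $j$ consecutive rounds by one disjunction over all derivation trees of depth $j$. Such a tree has $O(c^j)$ nodes, each labelled by a tuple of fixed length. This gives constant depth and size $n^{O(c^j)}$. Take $j=\lceil\varepsilon\log_c\log n\rceil$. Then $O(1/\varepsilon)$ blocks suffice, each of size $2^{O((\log n)^{1+\varepsilon})}$. ∎

### Proof of Theorem 1

We show that $U=\langle\Sigma\rangle$ is fast. For later use, we allow the ambient group $G$ to be a definable subgroup of an $n$-element semigroup. We may assume $n\ge4$.

1. Form the graph of Nielsen moves on $G^7$, with a loop at every vertex. Square its adjacency relation $\lceil\log(c_6\log n)\rceil$ times. By Lemma 8, and because moves preserve the generated subgroup, the result relates $(g_1,\dots,g_6,1)$ to $(g_1,\dots,g_6,t)$ exactly when $t\in\langle g_1,\dots,g_6\rangle$.
2. For all $(a,b)\in G^2$ simultaneously, compute
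$$A^{a,b}=\Gamma^{\lceil C\log\log n\rceil}(\Sigma\cup\{a,b\}).$$
Given the relation from step 1, this is a short iteration.
3. Output the intersection of those sets $A^{a,b}$ that are closed under multiplication. This is a first-order definition.

Every set used in step 3 is a subgroup containing $\Sigma$, so it contains $U$. By Theorem 4 applied to $U$, some pair $a,b\in U$ gives $A^{a,b}=U$. (If $|U|<4$, take $a=b$ to be a generator of the cyclic group $U$.) Hence the output is exactly $U$. Lemma 9 completes the proof. ∎

## 8. Proof of Theorem 2

For an idempotent $e$ of a finite semigroup $S$, let $S_e$ be the group of units of the monoid $eSe$. It is first-order definable from $e$.

Let $S$ be an inverse semigroup, and suppose that $U=\langle\Sigma\rangle$ is a Clifford semigroup. We use the reduction to one maximal subgroup from [FSTW]. Inversion is first-order definable, so we may assume that $\Sigma$ is closed under inverses. In $U$, idempotents are central, $xx^{-1}=x^{-1}x$, and $x\mapsto xx^{-1}$ is a homomorphism.

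Given $t\in S$, put $e=tt^{-1}$ and $\Sigma_e=\{s\in\Sigma:e\le ss^{-1}\}$. We claim that $t\in U$ if and only if the following two conditions hold.

1. The set $\Sigma_e$ is nonempty, and $e$ is the greatest lower bound of $\{ss^{-1}:s\in\Sigma_e\}$ among the idempotents of $S$.
2. The element $t$ lies in the subgroup of $S_e$ generated by $e\Sigma_e$.

Condition 1 says that $e=\prod_{s\in\Sigma_e}ss^{-1}$. It implies $e\in U$ and $e\Sigma_e\subseteq U\cap S_e$. So the two conditions together imply $t\in U$.

Conversely, let $t=s_1\cdots s_k$ with $s_i\in\Sigma$. Then $e=\prod_is_is_i^{-1}$. Thus every $s_i$ lies in $\Sigma_e$, condition 1 holds, and $t=(es_1)\cdots(es_k)$. This proves the claim.

Condition 1 is first-order, and condition 2 is fast by Section 7. Testing all $t$ simultaneously shows that the set $U$ is fast. Conjugacy is first-order definable from $U$, so it is fast too. Lemma 9 gives (a) and (b).

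If $\mathbf V\not\subseteq\mathbf{Cl}$, both problems are $\mathsf L$-hard under $\mathsf{AC}^0$ reductions [FSTW, Theorem A], so parity reduces to them. Parity has no polynomial-size circuits of depth $o(\log n/\log\log n)$ [H]. Hence neither problem has such circuits, and in particular neither is in $\mathsf{FOLL}$. ∎

## 9. Proof of Theorem 3

We follow the structural route of [STW]. Since Theorem 1 does not provide bounded-width straight-line programs, we need a reduction between the membership problems themselves.

Write $x^\omega$ for the idempotent power of $x$. Let $\mathbf V$ contain none of $\mathbf{LRB},\mathbf{RRB},\mathbf T$. We use three known facts.

**(S1)** Either $\mathbf V$ satisfies $x_1\cdots x_k=x_{\rho(1)}\cdots x_{\rho(k)}$ for a nontrivial permutation $\rho$, or it satisfies an identity
$$x_1\cdots x_k=x_1\cdots x_{i-1}(x_i\cdots x_j)^{\omega+1}x_{j+1}\cdots x_k$$
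with $1\le i\le j\le k$. This is due to Thumm [T]; see [STW, §1].

**(S2)** Every $W\in\mathbf V$ satisfying $x^{\omega+1}=x$ is a normal band of groups. This is due to Rasin; see [STW, §1]. Equivalently, $W$ is a strong semilattice of completely simple semigroups [PR, §IV.1]. In particular, its minimal ideal $K$ is completely simple, and there are

* a homomorphism $\nu$ from $W$ onto a semilattice such that $K$ is the preimage of the least element;
* a homomorphism $\phi\colon W\to K$ fixing $K$ pointwise.

**(S3)** If all groups in $\mathbf V$ are solvable, then every element of any $U=\langle\Sigma\rangle\in\mathbf V$ is computed from $\Sigma$ by a straight-line program with $O(1)$ registers and length polylogarithmic in $|U|$ [STW, Theorem 1].

In the first case of (S1), all groups in $\mathbf V$ are abelian. By (S3), membership is reachability within polylogarithmically many steps in the graph of register states. Hence it is fast.

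Consider the second case. Write $Y^k$ for the set of products of exactly $k$ elements of $Y$, and put $Y^{\le k}=\bigcup_{1\le j\le k}Y^j$. After multiplying the identity by extra variables if necessary, there are constants $p,m,q\ge1$ such that every $U=\langle\Sigma\rangle\in\mathbf V$ satisfies
$$uwv=uw^{\omega+1}v\qquad(u\in U^p,\ w\in U^m,\ v\in U^q). \tag{6}$$

Put $c=p+q+2m$. Let $k$ be the least power of two with $k\ge2m\log(n+1)$, and let
$$E=\{z^\omega:z\in\Sigma^{\le k}\}.$$
For $e\in E$, let $G_e$ be the subgroup of $S_e$ generated by $S_e\cap e\Sigma^{\le4m}e$. We claim that
$$U=\Sigma^{\le c}\ \cup\ \bigcup_{e\in E}\Sigma^{\le c}\,G_e\,\Sigma^{\le c}. \tag{7}$$

The right-hand side is fast. Indeed, $\Sigma^{\le k}$ is obtained by a short iteration. The element $z^\omega$ is the unique idempotent reachable from $z$ along the edges $x\to x^2$ and $x\to x^2z$, and it is reached within $\log n$ steps. The groups $G_e$ are fast by Section 7. It remains to prove (7).

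The inclusion $\supseteq$ is clear. Let $t\in U\setminus\Sigma^{\le c}$. Write
$$t=u\,y_1\cdots y_r\,v,$$
where $u\in\Sigma^p$, $v\in\Sigma^q$, and each $y_i$ is a product of between $m$ and $2m-1$ generators. Put $W=\langle y_1,\dots,y_r\rangle\subseteq U^m$.

For $w,w'\in U$, define $w\equiv w'$ if $u'wv'=u'w'v'$ for all $u'\in U^p$ and $v'\in U^q$. This is a congruence, because $U^p$ and $U^q$ are ideals. Bars now denote images modulo $\equiv$. By (6), the semigroup $\bar W\in\mathbf V$ satisfies $x^{\omega+1}=x$. Let $K,\nu,\phi$ be given by (S2) for $\bar W$.

The product $\bar y_1\cdots\bar y_r$ involves every generator of $\bar W$, so it lies in $K$. Choose a minimal nonempty $I\subseteq\{1,\dots,r\}$ such that $z=\prod_{i\in I}y_i$ has image in $K$.

The nonempty subsets of $I$ have distinct products under $\nu$. For if $J,J'$ had equal products and $J\not\subseteq J'$, then $(I\setminus J)\cup J'$ would contradict minimality. Hence $2^{|I|}-1\le n$. It follows that $e=z^\omega$ lies in $E$, and $\bar e\in K$.

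Since $e\in U^p\cap U^q$, the congruence $\equiv$ is equality on $eWe$. Thus $eWe\cong\bar e\bar W\bar e=\bar eK\bar e$ is a group, and so $eWe\le S_e$. Let $g_i$ be the inverse of $ey_ie$ in this group. Then $g_i\in G_e$, and $ey_iy_{i+1}e\in G_e$ for $i<r$.

Every element $x$ of the completely simple semigroup $K$ satisfies $x=x(\bar ex\bar e)^{-1}x$, with the inverse taken in $\bar eK\bar e$. This is immediate in Rees matrix coordinates normalized at $\bar e$. Since $\phi$ fixes the ideal $K$, we obtain
$$\bar y_i\,\bar g_i\,\bar y_i=\phi(\bar y_i)\,\bigl(\bar e\,\phi(\bar y_i)\,\bar e\bigr)^{-1}\phi(\bar y_i)=\phi(\bar y_i).$$

Also $\bar y_1\cdots\bar y_r=\phi(\bar y_1)\cdots\phi(\bar y_r)$, because the left-hand side lies in $K$. Using $g_i=eg_ie$, we conclude that $y_1\cdots y_r\equiv y_1gy_r$, where
$$g=g_1\,(ey_1y_2e)\,g_2\cdots(ey_{r-1}y_re)\,g_r\in G_e .$$
By the definition of $\equiv$, this gives $t=(uy_1)\,g\,(y_rv)$. This proves (7), and Lemma 9 completes the proof. ∎
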